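\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Counting invertible Laplacians and Schr\"odinger Operators over Finite Fields: Every Scheme Occurs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract\footnote{Math. class: Primary: 05C31, Secondary: 05C50, 14G15, 14C35}:
Up to a power of $q$ and an additive polynomial, the number of $\F_q$-points of an arbitrary scheme of finite type over $\Z$ is the number of invertible weighted Laplacians, modulo scalars, of a single graph. We deduce that projective Feynman graph hypersurfaces span the Grothendieck ring of schemes as soon as the affine line is inverted, and that the same holds for varieties of invertible Schr\"odinger operators. This answers questions of Aluffi--Marcolli and of Bacher.}

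\section{Introduction}

A \emph{Laplacian} of a finite connected graph $G$ is the matrix of a form $\sum_{e=\{u,v\}}c_e(w_u-w_v)^2$, where the edge-weights $c_e$ are arbitrary and the variable of one chosen vertex is set to zero. Its determinant is the first of the two polynomials
$$\Phi_G=\sum_T\prod_{e\in T}c_e,\qquad \Psi_G=\sum_T\prod_{e\notin T}c_e,$$
where $T$ runs through the spanning trees of $G$. The second one defines the graph hypersurface of quantum field theory. We write $Y_G$ for the complement of $\Phi_G=0$ in projective space. If $G$ has at least two vertices, it has thus $(q-1)\#Y_G(\F_q)$ weightings over $\F_q$ with an invertible Laplacian.

Let $\mathcal K$ be the Grothendieck ring of schemes of finite type over $\Z$ and let $\LL$ be the class of the affine line. We set $\mathcal M=\mathcal K[\LL^{-1}]$ and $\mathcal P=\Z[\LL,\LL^{-1}]$. Our main result realizes every counting function by one graph:

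\begin{thm}\label{thmmain}
For every scheme $X$ of finite type over $\Z$ there exist a connected simple graph $G$, an integer $a\geq 0$ and a polynomial $P\in\Z[q]$ such that
$$\#Y_G(\F_q)=P(q)+q^a\,\#X(\F_q)$$
for all prime-powers $q$. More precisely, for every $\xi\in\mathcal K$ there exist $G,a,P$ such that $[Y_G]=P(\LL)+\LL^a\xi$ in $\mathcal M$.
\end{thm}

Both corrections are needed in general: $Y_G$ is open in a projective space, and $\#Y_G(\F_q)$ is congruent to a constant modulo $q$ since $\Phi_G$ has degree at most $1$ in each variable.

Kontsevich conjectured in 1997 that the number of zeros of $\Psi_G$ is always a polynomial in $q$. Stanley \cite{Sta} showed that this is equivalent to polynomiality of all functions $\#Y_G(\F_q)$, and Stembridge \cite{Ste} checked it up to $12$ edges. Belkale and Brosnan \cite{BB} disproved the conjecture using Mn\"ev's universality theorem. They showed that every class in $\mathcal K$, once multiplied by suitable factors $\LL^n-\LL$, is a $\Z[\LL]$-linear combination of classes attached to graphs. As Brown and Schnetz point out in \cite{BS}, this does not make the counting functions of individual graphs arbitrary. Explicit non-polynomial examples, some of them involving K3 surfaces, are given in \cite{Do,Sch,BS}.

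Theorem \ref{thmmain} removes both the linear combination and the cyclotomic factors from the theorem of Belkale and Brosnan for $\Phi_G$. Aluffi and Marcolli \cite{AM} proved that graph hypersurfaces cannot span the Grothendieck ring unless $\LL$ is inverted, and asked whether inverting $\LL$ alone is enough. The answer is positive for projective hypersurfaces and negative for the affine complements:

\begin{thm}\label{thmfeynman}
The classes of the projective hypersurfaces $\Psi_G=0$ span $\mathcal M$ over $\Z[\LL,\LL^{-1}]$. The classes of the affine varieties $\Psi_G\not=0$ span the proper submodule $\mathcal P+(\LL-1)\mathcal M$.
\end{thm}

Loops and multiple edges are allowed in Theorem \ref{thmfeynman}, as in \cite{AM}. The same statements follow for varieties over $\mathbb Q$, which is the setting of \cite{AM}.

The \emph{Schr\"odinger operators} of a simple graph $G$ are the matrices which agree off the diagonal with the adjacency matrix of $G$. The invertible ones form a scheme $\mathcal S_G$. Bacher \cite{Ba} counted its points for trees, cycles and complete graphs. He asked whether these counting problems are simpler than those of general varieties, and in particular whether $\#\mathcal S_G(\F_q)$ is always a quasi-polynomial. Taken together, they are as general as possible:

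\begin{thm}\label{thmschroed}
The classes $[\mathcal S_G]$ span $\mathcal M$ over $\Z[\LL,\LL^{-1}]$. For every scheme $X$ of finite type over $\Z$ there are simple graphs $G_1,\dots,G_r$ and integers $a,n_1,\dots,n_r$ such that
$$q^a\,\#X(\F_q)=\sum_{i=1}^r n_i\,\#\mathcal S_{G_i}(\F_q)$$
for all prime-powers $q$.
\end{thm}

The proof of Theorem \ref{thmmain} uses neither \cite{BB} nor Mn\"ev's theorem. We remove a forest from a complete graph and add new vertices whose neighbourhoods form two chains. A Fourier transform turns every new vertex into an unknown and every removed tree into an equation. The difficulty is that all degenerate weightings are counted too, and that no second graph is available for cancelling them. The trees are chosen so that every degeneration forces one particular unknown to vanish, after which only conditions of the form $z=z'$ remain. Such conditions contribute polynomials.

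We proceed as follows:

Section \ref{sectsums} introduces exponential sums and evaluates a few of them.

Section \ref{sectnormal} describes an arbitrary class by equations of two special shapes.

Section \ref{sectgraphs} gives a formula for $[Y_G]$ when $G$ is defined by a forest and two chains.

Section \ref{secttrees} studies the two trees which encode the two shapes of equations. Theorem \ref{thmmain} is then proved in Section \ref{sectproofmain}.

Sections \ref{sectfeynman} and \ref{sectschroed} deduce Theorems \ref{thmfeynman} and \ref{thmschroed}.

Section \ref{sectfinal} mentions what remains open.

\section{Exponential sums}\label{sectsums}

\subsection{Conventions}\label{sectconv}

We compute in the Grothendieck ring with exponentials of Cluckers and Loeser, see \cite[Section 1.1]{CL}, with $\LL$ inverted. It is generated by symbols $\sum_{z\in Z}\psi(h(z))$, where $h$ is a regular function on a scheme $Z$ of finite type over $\Z$. These symbols are invariant under isomorphisms and additive under stratifications, they multiply according to $\psi(h)\psi(h')=\psi(h+h')$, and $\sum_{z\in\A^1}\psi(z)=0$. Readers interested only in numbers of points can take $\LL=q$ and let $\psi$ be a non-trivial additive character of $\F_q$.

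We use two general facts. They are stated over a field in \cite{CL} and their proofs are the same over $\Z$. First, $\mathcal M$ embeds into this ring: a left inverse sends $\sum_z\psi(h(z))$ to $[h=0]-[h=1]$. Second, an identity between sums depending on a parameter holds as soon as it holds over the residue field of every point of the parameter scheme (spread out from a generic point and use noetherian induction). We can therefore compute inner sums over an arbitrary field, denoted by $\F$.

A sum over a projective space is taken over the vectors with first non-zero coordinate $1$. Suppose that a summand depends on two non-zero vectors $z,z'$ and is invariant under an action $(z,z')\mapsto(sz,s^{\pm1}z')$ of $\Gm$. It is then irrelevant whether $z$ or $z'$ is taken projectively, since both choices give the sum over the quotient.

We set $\delta(0)=1$ and $\delta(z)=0$ for $z\not=0$. Thus
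$$\sum_{t\in\A^1}\psi(tz)=\LL\delta(z),\qquad \varphi(z):=\sum_{t\in\Gm}\psi(z/t)=\LL\delta(z)-1.$$

The \emph{pattern} of a finite sequence is the partition of its indices which records equalities among its terms. The vectors $z$ for which $(0,1,z_1,\dots,z_n)$ has a given possible pattern with $r$ parts form a scheme of class
\begin{eqnarray}\label{pattern}
&(\LL-2)(\LL-3)\cdots(\LL-r+1).&
\end{eqnarray}
The same holds for the projective points $z$ such that $(0,z_1,\dots,z_n)$ has a given pattern with $r\geq2$ parts.

\subsection{Lines in two flags}

\begin{lem}\label{lemflags}
Let $U_1\subset\dots\subset U_{r+1}=U$ and $U'_1\subset\dots\subset U'_{s+1}=U$ be two chains of subspaces in a finite-dimensional vector space. The linearly independent families of lines $\ell_\alpha\subset U_\alpha$ $(\alpha\leq r)$ and $\ell'_\beta\subset U'_\beta$ $(\beta\leq s)$ form a variety whose class is in $\Z[\LL]$. This polynomial depends only on the numbers $\dim(U_\alpha\cap U'_\beta)$ for $\alpha\leq r+1$, $\beta\leq s+1$.
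\end{lem}

\noindent{\bf Proof} We use induction on $r+s$ and can assume $r\geq1$. Choose $\ell=\ell_1$ and let $\gamma$ be the first index with $\ell\subset U'_\gamma$. The lines with given $\gamma$ form $\PP(U_1\cap U'_\gamma)\setminus\PP(U_1\cap U'_{\gamma-1})$, where $U'_0=0$. Since $\ell\subset U_\alpha$, we have $U_\alpha\cap(U'_\beta+\ell)=(U_\alpha\cap U'_\beta)+\ell$. The images of $U_\alpha$ and $U'_\beta$ in $U/\ell$ meet thus in dimension $\dim(U_\alpha\cap U'_\beta)$ if $\beta<\gamma$, and in one dimension less otherwise. The remaining lines have to project to independent lines in these images, and induction applies. The lifts of a projected line form an affine line if the prescribed subspace contains $\ell$, and a point if it does not.\hfill$\Box$

\subsection{Two sums attached to a split quadratic form}

A quadratic form $Q=\sum_{u\leq v}Q_{uv}w_uw_v$ on $\F^n$ is \emph{split of rank $2\rho$} if
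\begin{eqnarray}\label{split}
Q&=&w_1w_2+\dots+w_{2\rho-1}w_{2\rho}
\end{eqnarray}
in suitable coordinates. The kernel $\rad Q$ of its polar form is then defined by $w_1=\dots=w_{2\rho}=0$. For a symmetric matrix $M$ we set $\langle Q,M\rangle=\sum_{u\leq v}Q_{uv}M_{uv}$. This pairing is characterized by $\langle Q,ww^t\rangle=Q(w)$. It is therefore compatible with the changes of coordinates $w\mapsto gw$, $M\mapsto gMg^t$, in every characteristic.

\begin{lem}\label{lemfourier}
Let $Q$ be split of rank $2\rho$ and let $C$ be an $n\times r$ matrix. Consider the sum of $\psi(\langle Q,M\rangle)$ over all symmetric $M$ such that $\left(\begin{smallmatrix}M&C\\C^t&0\end{smallmatrix}\right)$ is invertible. It vanishes unless the columns of $C$ are independent elements of $\rad Q$. In that case it is a polynomial $\Gamma(n,\rho,r)\in\Z[\LL]$ depending only on $n,\rho,r$. We have
$$\Gamma(2\rho,\rho,0)=(-1)^\rho\LL^{\rho^2}.$$
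\end{lem}

\noindent{\bf Proof} Invertibility requires independent columns, which we take as the last $r$ basis vectors. It then amounts to invertibility of the upper left block of size $n-r$ in $M$. Summing over the other entries gives a power of $\LL$ if $Q$ involves only the first $n-r$ coordinates, and zero otherwise. This reduces the lemma to the case $r=0$, with $Q$ given by (\ref{split}).

For $\rho=0$ we get the class $\gamma_n$ of invertible symmetric matrices, a polynomial computed by MacWilliams \cite{Mac}. Separating the cases $M_{11}\not=0$ and $M_{11}=0$ gives indeed
$$\gamma_n=(\LL-1)\LL^{n-1}\gamma_{n-1}+(\LL^{n-1}-1)\LL^{n-1}\gamma_{n-2}.$$

For $\rho\geq1$, consider the matrices for which a given $v\not=2$ is the first index other than $2$ with $M_{1v}\not=0$. Adding $s$ times row and column $v$ to row and column $2$ preserves this stratum and adds $sM_{1v}$ to both $M_{12}$ and $\langle Q,M\rangle$. The stratum is thus a product of its slice $M_{12}=0$ with a line, and it contributes zero. In the remaining matrices, $M_{12}$ is the only non-zero entry of the first row. The $n-1$ other entries of the second row are then free, and the block indexed by $3,\dots,n$ has to be invertible. Summing over $M_{12}\not=0$ gives
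$$\Gamma(n,\rho,0)=-\LL^{n-1}\Gamma(n-2,\rho-1,0),$$
which implies both assertions.\hfill$\Box$

Let $\sigma=\sum\sigma_vw_v$ be a linear form. In the coordinates (\ref{split}), the function $\sigma-Q$ has a critical point if and only if $\sigma_v=0$ for all $v>2\rho$. It then has a unique critical value $f=\sum_{v=1}^\rho\sigma_{2v-1}\sigma_{2v}$.

\begin{lem}\label{lemgauss}
We have
$$\sum_{w\in\F^n,\ \sigma(w)\not=0}\psi\left(-\frac{Q(w)}{\sigma(w)}\right)=\LL^{n-\rho-1}\Big(\LL-1-\sum_{\lambda\in\Gm}\psi(\lambda f)\Big),$$
where the sum over $\lambda$ is omitted if $\sigma-Q$ has no critical point.
\end{lem}

\noindent{\bf Proof} The left side equals
$$\LL^{-1}\sum_{d\in\Gm}\sum_{\nu\in\A^1}\psi(-\nu d)\sum_{w\in\F^n}\psi\big(Q(w)/d-\nu\sigma(w)\big).$$
By (\ref{split}), the inner sum is $\LL^{n-\rho}$ for $\nu=0$. For $\nu\not=0$ it is $\LL^{n-\rho}\psi(-\nu^2df)$ if there is a critical point, and zero otherwise. We use $\lambda=-\nu^2d$ and $\mu=-\nu d$ as coordinates on $\Gm^2$ and conclude with $\sum_{\mu\in\Gm}\psi(\mu)=-1$.\hfill$\Box$

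\section{A normal form for schemes}\label{sectnormal}

We consider unknowns $x_1,\dots,x_m,y_1,\dots,y_m$ and set $x_{m+1}=y_{m+1}=0$. The \emph{short equation} $(i,j)$ is
$$x_i=y_j\qquad(2\leq i\leq m,\quad 2\leq j\leq m+1).$$
The \emph{long equation} $(i,j,k,l)$ is
$$x_m(x_i-y_j)=x_k(x_m-y_l),$$
where $2\leq i\leq m$, $i-1\leq k\leq m$ and $1\leq j\leq l\leq m+1$.

Cutting a polynomial system into single additions and multiplications is the usual first step in universality theorems. Here we need in addition that many auxiliary quantities never vanish, since each zero would cost a factor $1-\LL$.

\begin{prop}\label{propnormal}
For every $\xi\in\mathcal K$ there is a system $\mathcal E$ of short and long equations with the following properties, where $X$ is the scheme defined by $\mathcal E$ and $x_m=1$.
\begin{description}
\item[(a)] $[X]\equiv\xi$ modulo $\Z[\LL]$.
\item[(b)] $\mathcal E$ contains the short equations $(2,2)$ and $(m-1,m+1)$.
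\item[(c)] The functions $x_\alpha-x_{\alpha+1}$ and $y_\alpha-y_{\alpha+1}$ $(1\leq\alpha\leq m)$ are invertible on $X$. So are $x_k$ and $1-y_l$ for every long equation $(i,j,k,l)$ of $\mathcal E$.
\end{description}
\end{prop}

We start from the following reduction:

\begin{lem}\label{lemunits}
Every $\xi\in\mathcal K$ is congruent modulo $\Z[\LL]$ to $[\Spec R]$ for some non-zero ring $R$ generated by finitely many units.
\end{lem}

\noindent{\bf Proof of Proposition \ref{propnormal}} Let $R$ be as in Lemma \ref{lemunits}, generated by units $g_1=-1,g_2,\dots,g_r$. Using the relation $1+g_1=0$ for removing signs, we get a finite presentation of $R$ in which every relation equates a sum of monomials with zero. Let $D\geq1$ bound the degrees of these monomials.

Let $E\subset R$ consist of $0$, all monomials of degree at most $D$ in the $g_\nu$, the elements $1-g_\nu$, and all initial partial sums of the relations. Join two elements of $E$ if their difference is a unit. This graph is connected: monomials are joined to $0$, the elements $1-g_\nu$ are joined to $1$, and consecutive partial sums are joined. Choose a closed walk from $0$ to $0$ visiting all of $E$, and let $z_2,\dots,z_{m-1}$ be this walk performed twice. We set
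$$z_1=-1,\qquad z_m=1,\qquad z_{m+1}=0.$$
All differences $z_\alpha-z_{\alpha+1}$ are units. Let $\mathcal E$ consist of all short equations satisfied by $x=y=z$, together with all long equations satisfied by $x=y=z$ for which $z_k$ and $1-z_l$ are units. Then (b) holds. For (a) and (c) it is enough to show that $x=y=z$ defines an isomorphism from the coordinate ring $R'$ of $X$ onto $R$.

For $e\in E$, the short equations identify all unknowns $x_\alpha,y_\alpha$ with $\alpha\geq2$ and $z_\alpha=e$. Let $\tilde e\in R'$ be their common value. We have $\tilde0=0$ and $\tilde1=1$. The long equations $(2,m,1,m+1)$ and $(2,1,m,m+1)$ belong to $\mathcal E$ and give $x_1=y_1=-1$. The elements $\tilde e$ generate thus $R'$.

Suppose that $e-e'=g(1-h)$, where $e,e',g,h\in E$ and where $g$ and $1-h$ are units. Locating $e,e'$ in the first round of the walk and $g,h$ in the second one, we obtain a long equation of $\mathcal E$. Hence $\tilde e-\tilde e'=\tilde g(1-\tilde h)$. We apply this to the identities
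\begin{eqnarray*}
g_\nu-0&=&1\cdot\big(1-(1-g_\nu)\big),\\
\mu g_\nu-0&=&\mu\cdot\big(1-(1-g_\nu)\big),\\
(s+\mu)-s&=&\mu\cdot(1-0),
\end{eqnarray*}
where $\mu$ is a monomial (of degree less than $D$ in the second line) and $s,s+\mu$ are consecutive partial sums. It follows that every $\tilde e$ is given by the same polynomial in the $\tilde g_\nu$ as $e$ is in the $g_\nu$. In particular, the $\tilde g_\nu$ generate $R'$ and satisfy the relations of $R$. We get a surjection $R\to R'$ whose composition with $R'\to R$ is the identity.\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{lemunits}} The group $\mathcal K$ is generated by closed subschemes $Z$ of affine spaces, and $-[Z]\equiv[\A^n\setminus Z]$. Taking disjoint unions, we have $\xi\equiv[X]$ for a scheme $X$, which we can assume non-empty.

The points of $X$ with residue field $\F_2$ are closed and finite in number. We replace each of them by a copy of
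$$\left(\A^1\setminus\{0,1\}\right)_{\F_2}\ \sqcup\ \left(\A^1\setminus\{0,1,-1\}\right)_{\Z[1/2]}.$$
This scheme has class $\LL-3+[\Spec\F_2]$ and has no point with residue field $\F_2$. We can thus assume that $X$ has no such point.

The reduced scheme of $X$ has an integral affine open subset $\Spec R_1$. Since $R_1\not=\F_2$, it contains an element $e_1\not=0,1$. We invert $e_1$, $1-e_1$ and a finite set of non-zero generators of $R_1$. Continuing with the complement, we stratify $X$ into finitely many schemes $\Spec R_i$, where $R_i$ is generated by finitely many units and has a unit $e_i$ with $1-e_i$ a unit.

Put $R=\prod R_i$. For a unit $g$ of $R_i$, let $\iota_i(g)$ be the unit of $R$ with $i$-th coordinate $g$ and all other coordinates $1$. The $i$-th idempotent of $R$ equals $(1-\iota_i(e_i))\,\iota_i((1-e_i)^{-1})$. Finitely many units $\iota_i(g)$ generate therefore $R$.\hfill$\Box$

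\section{Graphs defined by a forest and two chains}\label{sectgraphs}

Let $H$ be a forest with vertex set $V$ and with $h$ edges. Let
$$S_1\subset\dots\subset S_m\subset S_{m+1}=V,\qquad S'_1\subset\dots\subset S'_m\subset S'_{m+1}=V$$
be two chains of non-empty subsets. Repetitions are allowed. We write $(V_\omega)_{\omega\in\Omega}$ for the family of the $2m$ sets $S_1,\dots,S_m,S'_1,\dots,S'_m$.

We define a connected simple graph $G$ with vertex set $\{o\}\sqcup V\sqcup\Omega$. Start with the complete graph on $\{o\}\sqcup V$, remove the edges of $H$, and join every $\omega\in\Omega$ to all vertices of $V_\omega$.

Let $\sigma$ be the sum of the coordinates on $\F^V$. Let $\mathcal Q\simeq\A^h$ be the space of all quadratic forms $Q=\sum Q_{uv}w_uw_v$ involving only edges $\{u,v\}$ of $H$. Since $H$ is bipartite, the restriction of such a form to a coordinate subspace $\F^S$ is split. We denote its rank by $2\rho_S$. We call $S$ \emph{regular} for $Q$ if the restriction of $\sigma-Q$ to $\F^S$ has a critical point, and write $f_S(Q)$ for the critical value. Observe that $f_S(sQ)=f_S(Q)/s$.

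The \emph{profile} $\pi(Q)$ consists of the following data, for all sets $S=S_\alpha\cap S'_\beta$ with $\alpha,\beta\leq m+1$: the number $\rho_S$, whether $S$ is regular, and the dimension of $\rad Q\cap\ker\sigma\cap\F^S$.

\begin{prop}\label{propformula}
There are weights $W(\pi,I)\in\mathcal P$, depending on a profile $\pi$ and a subset $I$ of $\Omega$, such that $[Y_G]$ is congruent modulo $\mathcal P$ to
\begin{equation}\label{formula}
\sum_{Q\in\PP(\mathcal Q)}W(\pi(Q),\emptyset)+\sum_{\lambda\in\PP(\A^\Omega)}\sum_{Q\in\mathcal Q}W(\pi(Q),\supp\lambda)\,\psi\Big(\sum_{\lambda_\omega\not=0}\lambda_\omega f_{V_\omega}(Q)\Big).
\end{equation}
The weight $W(\pi(Q),I)$ vanishes unless $V_\omega$ is regular for all $\omega\in I$. If $Q$ is non-degenerate on $\F^V$ and on all $\F^{V_\omega}$, then
\begin{eqnarray}\label{mainweight}
&W(\pi(Q),\Omega)=(-1)^\rho\LL^{a_0},&
\end{eqnarray}
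where $\rho=|V|/2$ and $a_0=\rho^2-h+\sum_\omega(|V_\omega|/2-1)$.
\end{prop}

The first step below, imposing zero entries by Fourier inversion, is related to the use of MacWilliams identities in \cite{Ra,LM}.

\medskip
\noindent{\bf Proof} With $o$ as the chosen vertex, the Laplacians of $G$ are the matrices
$$\Delta=\left(\begin{array}{cc}M&B\\B^t&\mathrm{diag}(d_\omega)\end{array}\right).$$
The columns $b_\omega$ of $B$ are arbitrary vectors in $\F^{V_\omega}$ and $d_\omega=-\sigma(b_\omega)$. The symmetric matrix $M$ vanishes on the edges of $H$ and is otherwise arbitrary, its diagonal being adjusted by the edges at $o$.

If $\Delta$ is invertible, no $b_\omega$ is zero. We can thus take $B$ projectively and get $[Y_G]=\sum_B\sum_{Q\in\mathcal Q}\Theta(Q,B)$, where
$$\Theta(Q,B)=\LL^{-h}\sum_{M}\psi(\langle Q,M\rangle)$$
and $M$ now runs through all symmetric matrices making $\Delta$ invertible.

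Let $Z=\{\omega: d_\omega=0\}$. Eliminating the rows and columns indexed by $\Omega\setminus Z$ replaces $M$ by $M-\sum_{\omega\notin Z}b_\omega b_\omega^t/d_\omega$. Lemma \ref{lemfourier} shows that
\begin{eqnarray}\label{theta}
\Theta(Q,B)&=&\LL^{-h}\,\Gamma(|V|,\rho_V,|Z|)\prod_{\omega\notin Z}\psi\left(-\frac{Q(b_\omega)}{\sigma(b_\omega)}\right)
\end{eqnarray}
if the vectors $b_\omega$, $\omega\in Z$, are independent elements of $U=\rad Q\cap\ker\sigma$, and that $\Theta(Q,B)=0$ otherwise.

Consider first $Q=0$ and fix $Z$. A projective point $B$ with non-zero columns is given by the $2m$ lines $\F b_\omega$ and a point of $\Gm^{2m-1}$. Each line with $\omega\notin Z$ varies in an affine space. The lines with $\omega\in Z$ are counted by Lemma \ref{lemflags}. The contribution of $Q=0$ is therefore in $\mathcal P$.

For $Q\not=0$, the symmetry $(Q,B,M)\mapsto(Q/s,sB,sM)$ allows us to take $Q$ projectively instead of $B$. We fix $Q$ and $Z$ and sum (\ref{theta}) over $B$. By Lemma \ref{lemflags}, applied to the subspaces $U\cap\F^{V_\omega}$, the columns with $\omega\in Z$ contribute a polynomial in $\LL$ determined by $Z$ and $\pi(Q)$. By Lemma \ref{lemgauss}, a column with $\omega\notin Z$ contributes
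$$\LL^{|V_\omega|-\rho_{V_\omega}-1}\Big(\LL-1-\sum_{\lambda_\omega\in\Gm}\psi(\lambda_\omega f_{V_\omega}(Q))\Big),$$
where the last sum is present only if $V_\omega$ is regular.

We expand the product of these factors, put $\lambda_\omega=0$ if $\omega\in Z$ or if the term $\LL-1$ is chosen, and sum over $Z$. This defines the weights $W$ and shows their vanishing property. The terms with $\lambda=0$ give the first sum in (\ref{formula}). The other terms are invariant under $(Q,\lambda)\mapsto(sQ,s\lambda)$, so that we can take $\lambda$ projectively instead of $Q$. Including $Q=0$ changes nothing, since no $V_\omega$ is regular for $Q=0$.

Only $Z=\emptyset$ contributes to $I=\Omega$. Since $|\Omega|$ is even, the value of $\Gamma(2\rho,\rho,0)$ gives (\ref{mainweight}).\hfill$\Box$

\section{Two trees and their local sums}\label{secttrees}

\subsection{The forest of a system}

Let $\mathcal E$ be as in Proposition \ref{propnormal}. The forest $H$ will have one tree for each equation. For a long equation it is the \emph{long tree}
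$$\begin{array}{ccccccccccc}
v_1&-&u_1&-&p&-&r&-&u_2&-&v_2\\
&&&&&&|&&&&\\
&&&&&&u_3&-&v_3&&
\end{array}$$
and for a short equation it is the \emph{short tree} $p-r-u_2-v_2$.

The vertices of a tree are grouped into \emph{dominoes}: the \emph{central} domino $\{p,r\}$, numbered $0$, and the \emph{outer} dominoes $\{u_n,v_n\}$, numbered $n\geq1$. We label them as follows:
$$\begin{array}{||l||c|c|c|c||}
\hline\hline
\hbox{domino}&0&1&2&3\\
\hline\hline
\hbox{equation }(i,j)&(i-1,j)&&(i,j-1)&\\
\hline
\hbox{equation }(i,j,k,l)&(i-1,j)&(m,l)&(i,j)&(k,m+1)\\
\hline\hline
\end{array}$$
Let $S_\alpha$ be the union of all dominoes with first label at most $\alpha$, and let $S'_\beta$ be the union of all dominoes with second label at most $\beta$. The equation $(2,2)$ ensures that $S_1$ and $S'_1$ are not empty. Observe that $S_m=V$.

We identify the vector $\lambda$ of (\ref{formula}) with $(x,y)$ by giving it the coordinate $x_\alpha-x_{\alpha+1}$ at $S_\alpha$ and the coordinate $y_{\beta+1}-y_\beta$ at $S'_\beta$. For a set $N$ of dominoes, let $\kappa_N$ be the sum of all $\lambda_\omega$ such that $V_\omega$ contains $N$. This sum telescopes to $x_\alpha-y_\beta$, where $(\alpha,\beta)$ is the coordinatewise maximum of the labels in $N$. In both trees we have thus
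$$\kappa_0=x_{i-1}-y_j,\qquad\kappa_{02}=x_i-y_j.$$
In a short tree $\kappa_2=x_i-y_{j-1}$. In a long tree
$$\kappa_2=\kappa_{02},\qquad\kappa_1=\kappa_{01}=\kappa_{012}=x_m-y_l,\qquad\kappa_3=\kappa_{03}=x_k,\qquad\kappa_{013}=x_m.$$

\subsection{Types}

We fix one tree and a form $Q$ on it. Let $t_n$ be the coefficient of $Q$ on the edge inside domino $n$. For $n\geq1$, let $s_n$ be its coefficient on the edge joining $u_n$ to the central domino. A domino is \emph{null} if $t_n=0$. We put $t_n^*=1/t_n$ and, for $n\geq1$, $\eta_n=-s_n/t_n$. Both are defined to be zero if domino $n$ is null or absent from the tree.

The forms without null dominoes make up one \emph{type}, called \emph{generic}. The type of any other form records which coefficients $t_n,s_n$ vanish. If $t_0=0$, it also records the patterns of $(0,1,-\eta_1)$ and of $(0,1,-\eta_2,1+\eta_3)$.

For a set $N$ of dominoes, identified with its set of vertices, we put
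$$A_N=1+\sum_{n\in N\cap\{1\}}\eta_n,\qquad B_N=1+\sum_{n\in N\cap\{2,3\}}\eta_n.$$
If $t_0=0$, the type determines which of the numbers $A_N,B_N$ vanish.

\begin{lem}\label{lemtypes}
\begin{description}
\item[(a)] A set $N$ is regular if and only if it contains no null outer domino and, if it contains a null central domino, $A_N=B_N=0$. In this case
$$f_N=\sum_{n\in N\setminus\{0\}}t_n^*+t_0^*A_NB_N,$$
the last term being present only if $0\in N$.
\item[(b)] The types of $Q\in\mathcal Q$ on all trees of $H$ determine $\pi(Q)$.
\item[(c)] Each type is a product of a torus, with coordinates the non-zero $t_n$ and the non-zero $s_n$ of null dominoes, and of a scheme $T$ with coordinates $\eta_n$. We have $[T]\in\Z[\LL]$. If $t_0\not=0$, then $T$ is a product of factors $\{0\}$, $\Gm$ and $\A^1$.
\end{description}
\end{lem}

\noindent{\bf Proof} We denote coordinates by the names of their vertices.

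(a) For an outer domino $n\in N$, differentiating $\sigma-Q$ with respect to $v_n$ gives $t_nu_n=1$, which requires $t_n\not=0$. The derivative with respect to $u_n$ then determines $v_n$. Substituting $u_n=1/t_n$ leaves the constant $\sum_{n\in N\setminus\{0\}}1/t_n$ and, if $0\in N$, the function $A_Np+B_Nr-t_0pr$. The assertion follows.

(b) In a matrix supported on the edges of a forest, with the two colour classes indexing rows and columns, every minor has at most one non-zero term. The ranks of all submatrices of the polar form of $Q$ depend thus only on which coefficients vanish. In the generic type, $Q$ is non-degenerate on every $\F^N$ since the dominoes form a perfect matching. Hence the type always determines $\rho_N$ and the dimension of $R_N=\rad Q\cap\F^N$. It determines regularity by (a). Since $Q$ is a direct sum over the trees, it remains to see that the type decides whether $\sigma$ vanishes on $R_N$.

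If $N$ contains a null outer domino $n$, the basis vector at $v_n$ lies in $R_N$ and $\sigma$ does not vanish on it. Otherwise $R_N=0$, unless $0\in N$ and $t_0=0$. In this last case, a vector of $R_N$ satisfies $u_n=0$ and $v_1=\eta_1p$, $v_2=\eta_2r$, $v_3=\eta_3r$ on the outer dominoes of $N$. The only further conditions are $s_1p=0$, $s_2r=0$, $s_3r=0$, each imposed if the corresponding domino exists and lies outside $N$. The value of $\sigma$ on such a vector is $A_Np+B_Nr$. Whether it vanishes identically depends only on the type.

(c) The product structure follows from the definition of types. For $t_0=0$, the class of $T$ is a product of two factors of the form (\ref{pattern}).\hfill$\Box$

\subsection{Local sums}

Suppose that all $V_\omega$ with $\lambda_\omega\not=0$ are regular. Critical values are additive over trees. By Lemma \ref{lemtypes}(a), the contribution of one tree to $\sum\lambda_\omega f_{V_\omega}(Q)$ is
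\begin{equation}\label{phase}
F=\sum_{n\geq1}\kappa_nt_n^*+t_0^*\Big(\kappa_0+\eta_1\kappa_1+\eta_2(\kappa_{02}+\eta_1\kappa_1)+\eta_3(\kappa_3+\eta_1x_m)\Big).
\end{equation}
In a short tree, the terms involving dominoes $1$ and $3$ are zero. For a type $\theta$ and arbitrary $(x,y)$ we define $F$ by (\ref{phase}) and consider the \emph{local sum}
$$\Lambda_\theta(x,y)=\sum_{Q\hbox{\scriptsize\ of type }\theta}\psi(F).$$

\begin{prop}\label{proplocal}
\begin{description}
\item[(a)] For the generic type of a short tree,
$$\Lambda_\theta=\LL\,\varphi(x_{i-1}-x_i)\varphi(y_j-y_{j-1})\,\delta(x_i-y_j).$$
\item[(b)] For the generic type of a long tree and for $x_m=1$,
$$\Lambda_\theta=\LL^2\varphi(x_{i-1}-x_i)\varphi(1-y_l)\varphi(x_i-y_j)\varphi(x_k)\,\delta\big(x_i-y_j-x_k(1-y_l)\big).$$
\item[(c)] For $x_m=0$, every local sum $\Lambda_\theta(x,y)$ is an element of $\Z[\LL]$ which depends on $(x,y)$ only through the pattern of $(0,x,y)$.
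\end{description}
\end{prop}

\noindent{\bf Proof} We use the coordinates of Lemma \ref{lemtypes}(c). For each outer domino which is not null, the sum over $t_n$ gives a factor $\varphi(\kappa_n)$.

(a) The sum over $\eta_2$ gives $\LL\delta(\kappa_{02})$ and the sum over $t_0$ gives $\varphi(\kappa_0)$. If $x_i=y_j$, then $\kappa_0=x_{i-1}-x_i$ and $\kappa_2=y_j-y_{j-1}$.

(b) The sum over $\eta_3$ gives a factor $\LL$ and forces $\eta_1=-x_k$. The sum over $\eta_2$ gives $\LL\delta(\kappa_{02}+\eta_1\kappa_1)$, which imposes the long equation. The coefficient of $t_0^*$ becomes $\kappa_0-\kappa_{02}=x_{i-1}-x_i$.

(c) Each $\kappa_N$, and also $\kappa_0-\kappa_{02}$, is a difference of two terms of $(0,x,y)$. It is therefore enough to show that $\Lambda_\theta$ is a polynomial in $\LL$ depending only on which of these quantities vanish.

If $t_0=0$, then $F=\sum_{n\geq1}\kappa_nt_n^*$ and this follows from Lemma \ref{lemtypes}(c).

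If $t_0\not=0$, we write $\Gm=\A^1-\{0\}$ and can assume that each $\eta_n$ runs through $\{0\}$ or $\A^1$. Since $x_m=0$, the sum over $\eta_3$ gives $1$ or $\LL\delta(\kappa_3)$. The sum over $\eta_2$ and $t_0$ gives
$$\varphi(\kappa_0+\eta_1\kappa_1)\qquad\hbox{or}\qquad\LL\,\delta(\kappa_{02}+\eta_1\kappa_1)\,\varphi(\kappa_0-\kappa_{02}).$$
It remains to count the solutions $\eta_1$ of a single equation $\kappa+\eta_1\kappa_1=0$, with $\kappa=\kappa_0$ or $\kappa=\kappa_{02}$. The result is $0$, $1$ or $\LL$ and depends only on the vanishing of $\kappa$ and $\kappa_1$.\hfill$\Box$

\section{Proof of Theorem \ref{thmmain}}\label{sectproofmain}

Given $\xi\in\mathcal K$, we choose $\mathcal E$ and $X$ by Proposition \ref{propnormal}. Section \ref{secttrees} provides a forest and two chains, and Section \ref{sectgraphs} provides a graph $G$. We evaluate (\ref{formula}).

Let $\theta=(\theta_e)_{e\in\mathcal E}$ be a choice of one type for each tree. It determines a profile $\pi_\theta$ by Lemma \ref{lemtypes}(b). By Lemma \ref{lemtypes}(c), the corresponding forms make up a product of a torus and of a scheme with class in $\Z[\LL]$. Scalars act only on the torus, by multiplying all its coordinates, and the torus is trivial only for $Q=0$. The first sum in (\ref{formula}) is therefore in $\mathcal P$.

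The weights vanish whenever some $V_\omega$ with $\lambda_\omega\not=0$ is not regular. We can thus use (\ref{phase}) in the second sum and obtain
\begin{eqnarray}\label{final}
[Y_G]&\equiv&\sum_{(x,y)\in\PP^{2m-1}}\ \sum_\theta W(\pi_\theta,\supp\lambda)\prod_{e\in\mathcal E}\Lambda_{\theta_e}(x,y)\pmod{\mathcal P}.
\end{eqnarray}

\medskip
\noindent{\it The hyperplane $x_m=0$.} The pattern of $(0,x,y)$ determines $\supp\lambda$. It determines all local sums by Proposition \ref{proplocal}(c). By (\ref{pattern}), this hyperplane contributes an element of $\mathcal P$.

\medskip
\noindent{\it The chart $x_m=1$.} Consider a non-zero term of (\ref{final}). We claim that all its types are generic.

The coordinate of $\lambda$ at $S_m=V$ is $1$, hence $V$ is regular. By Lemma \ref{lemtypes}(a), no outer domino is null. Since $A_N=1$ in a short tree, no central domino of a short tree is null either. All short trees have thus generic type.

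Proposition \ref{proplocal}(a) for the equation $(m-1,m+1)$ now gives $x_{m-1}=0$. The coordinate of $\lambda$ at $S_{m-1}$ is therefore $-1$, and $S_{m-1}$ is regular. In a long tree, $S_{m-1}$ contains domino $0$ but not domino $1$, so that again $A_N=1$. Its central domino is thus not null, which proves the claim.

By Proposition \ref{proplocal}(a),(b), the product of the generic local sums is supported on $X$. By Proposition \ref{propnormal}(c), we have $\supp\lambda=\Omega$ on $X$, so that the weight is given by (\ref{mainweight}). All arguments of $\varphi$ are invertible on $X$ for the same reason (in a long equation, use $x_i-y_j=x_k(1-y_l)$). Each of the $\rho$ dominoes contributes thus one factor $\varphi=-1$, and these signs cancel the sign in (\ref{mainweight}). The chart $x_m=1$ contributes exactly $\LL^a[X]$, with
$$a=a_0+\#\{\hbox{short equations}\}+2\,\#\{\hbox{long equations}\}.$$
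We have $a\geq0$ since $h<2\rho\leq\rho^2$ and $|V_\omega|\geq2$.

\medskip
Since $[X]\equiv\xi$, we get $[Y_G]=P(\LL)+\LL^a\xi$ for a Laurent polynomial $P$ with integral coefficients. This identity holds in $\mathcal M$ by Section \ref{sectconv}. Counting points shows that $P(p)$ is an integer for every prime $p$, so that $P$ involves no negative powers.\hfill$\Box$

\section{Proof for Feynman graph hypersurfaces}\label{sectfeynman}

We pass from $\Phi_G$ to $\Psi_G$ by a projective version of an argument of Stanley \cite[Section 2]{Sta}. Graphs in this section are connected, have at least one edge, and may have loops and multiple edges.

\medskip
\noindent{\bf Proof of Theorem \ref{thmfeynman}} Let $Y_G^*$ be the projective complement of $\Psi_G=0$, and let $\mathcal G$ be the $\mathcal P$-module spanned by the projective hypersurfaces. The hypersurface of the $2$-cycle is a point. Hence $\mathcal G$ contains $\mathcal P$ and all classes $[Y_G^*]$.

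Inverting all coordinates identifies the parts of $Y_G$ and of $Y^*_G$ on which no coordinate vanishes. Let $Y_G^\circ$ be this common scheme. Setting the variables of an edge-set $D$ to zero in $\Psi_G$ gives zero if $D$ contains a cycle, and gives $\Psi_{G/D}$ otherwise. Thus $[Y_G^*]=\sum_D[Y^\circ_{G/D}]$, summed over all proper edge-sets $D$ without cycles. Induction on the number of edges shows that all classes $[Y_G^\circ]$ are in $\mathcal G$.

Similarly, $[Y_G]$ is the sum of $[Y^\circ_{G'}]$ over the connected spanning subgraphs $G'$ of $G$. It lies therefore in $\mathcal G$, and Theorem \ref{thmmain} gives $\mathcal G=\mathcal M$.

The affine variety $\Psi_G\not=0$ has class $(\LL-1)[Y_G^*]$ if $G$ has a cycle, and it is an affine space if $G$ is a tree. These classes span thus $\mathcal P+(\LL-1)\mathcal M$. The Hodge--Deligne polynomial $E(u,v)$ of the complex fibre, evaluated at $v=1/u$, sends this module to $\Z$. It sends an elliptic curve to $2-u-1/u$. The module is therefore proper.\hfill$\Box$

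\section{Proof for Schr\"odinger operators}\label{sectschroed}

\subsection{Fixing diagonal coefficients}

Let $\mathcal N$ be the $\mathcal P$-module spanned by all classes $[\mathcal S_G]$. It contains $1$, since a single vertex gives $\LL-1$ and a single edge gives $\LL^2-\LL+1$.

\begin{lem}\label{lempin}
Prescribe values in $\{0,1\}$ for some diagonal coefficients of the Schr\"odinger operators of a simple graph. The invertible operators with these coefficients form a scheme whose class is in $\mathcal N$.
\end{lem}

The identity below is the analogue of Stembridge's formula for two edges in series, see \cite[Section 2]{Sta}.

\medskip
\noindent{\bf Proof} We use induction on the number of prescribed coefficients. Let $v$ be a vertex with prescribed value $\epsilon$. Replacing this value by $\epsilon+z$ gives a determinant $zD_1+D_0$. Here $D_1$ is the determinant for $G\setminus v$, and we are interested in the class $[D_0\not=0]$.

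Add a vertex $v'$ with the same neighbours as $v$, and join it to $v$ if and only if $\epsilon=1$. With diagonal coefficients $\epsilon+z$ and $\epsilon+z'$ at $v$ and $v'$, the determinant is $zz'D_1+(z+z')D_0$. For given $D_0,D_1$, the invertible operators before and after adding $v'$ have the following classes:
$$\begin{array}{||l||c|c||}
\hline\hline
&\hbox{before}&\hbox{after}\\
\hline\hline
D_1\not=0,\ D_0\not=0&\LL-1&\LL^2-\LL+1\\
\hline
D_1\not=0,\ D_0=0&\LL-1&(\LL-1)^2\\
\hline
D_1=0,\ D_0\not=0&\LL&\LL^2-\LL\\
\hline
D_1=0,\ D_0=0&0&0\\
\hline\hline
\end{array}$$
(In the first line, the singular operators form the hyperbola $(zD_1+D_0)(z'D_1+D_0)=D_0^2$.) It follows that
\begin{eqnarray*}
\LL\,[D_0\not=0]&=&[zz'D_1+(z+z')D_0\not=0]\\
&&-(\LL-2)[zD_1+D_0\not=0]-(\LL-1)[D_1\not=0].
\end{eqnarray*}
Each class on the right involves one prescribed coefficient less.\hfill$\Box$

\subsection{Proof of Theorem \ref{thmschroed}}

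Let $G$ be as in Section \ref{sectfeynman}. Let $\partial$ be its oriented edge-vertex incidence matrix with one column removed. We write $\partial=\partial_+-\partial_-$, where $\partial_\pm$ have coefficients in $\{0,1\}$, and set $C=\mathrm{diag}(c_e)$. The matrix
$$\left(\begin{array}{cccc}
C&\partial_+&\partial_-&0\\
\partial_+^t&0&0&\mathrm{Id}\\
\partial_-^t&0&0&\mathrm{Id}\\
0&\mathrm{Id}&\mathrm{Id}&0
\end{array}\right)$$
is a Schr\"odinger operator of a simple graph. Subtract its third block-row and block-column from the second ones, and expand along the last ones. Up to sign, its determinant is that of $\left(\begin{smallmatrix}C&\partial\\\partial^t&0\end{smallmatrix}\right)$, which is $\pm\Psi_G$ by the matrix-tree theorem, see \cite[Section 2.1]{BS}.

Projective space is the disjoint union of the cells $c_1=\dots=c_{e-1}=0$, $c_e=1$. By Lemma \ref{lempin}, the intersection of $Y_G^*$ with each cell has its class in $\mathcal N$. Thus $\mathcal N$ contains $1$ and all $[Y_G^*]$, and Theorem \ref{thmfeynman} gives $\mathcal N=\mathcal M$.

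Finally, adding an isolated vertex multiplies $[\mathcal S_G]$ by $\LL-1$. Every $\Z[\LL]$-linear combination of such classes is therefore an integral linear combination. This gives the second assertion.\hfill$\Box$

\section{Final remarks}\label{sectfinal}

\subsection{The unlocalized ring}

Doubling an edge replaces a variable of $\Phi_G$ by a sum of two variables and multiplies $[Y_G]$ by $\LL$. If multiple edges are allowed, the identity $[Y_G]=P(\LL)+\LL^a\xi$ can thus be achieved in $\mathcal K$ itself.

\subsection{Open questions}

Theorems \ref{thmfeynman} and \ref{thmschroed} still involve linear combinations. We do not know whether a single graph is enough for $\Psi_G$, or for Schr\"odinger operators. Our argument depends on Lemma \ref{lemfourier}, that is, on a large block of free symmetric coefficients, and we have no substitute for such a block in these two settings.

The graphs of Theorem \ref{thmmain} are explicit but dense, and the exponent $a$ is large. It would be interesting to know whether $a$ can be bounded independently of $X$, and whether planar graphs, or the primitive-divergent graphs of $\phi^4$ theory, are enough in Theorem \ref{thmfeynman}.

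\end{document}
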